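\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pw}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Moments of arbitrary order of the logarithmic derivative of characteristic polynomials from $SO(N)$ and $USp(2N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $K$th moment of the logarithmic derivative of the characteristic polynomial of a random orthogonal or symplectic matrix at the point $1-a/N$, for every exponent with $\Re K>-1$ and on every scale of $a$. For $a<2$ the moment has an exact expansion which converges uniformly in large $N$, and neither $-1$ nor $2$ can be improved. For any fixed $a$ the limit is expressed through a Fredholm determinant, and for large $a$ the moment is Gaussian up to an exponentially small error. This extends work of Alvarez and Snaith, of Alvarez, Bousseyroux and Snaith, and of Ge, in all of which $a$ tends to zero.
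\end{abstract}

\section{Introduction}

Our starting point is the paper of Alvarez and Snaith \cite{AS} on integer moments of the logarithmic derivative of characteristic polynomials from $SO(2N)$, $USp(2N)$ and $SO(2N+1)$, which followed the unitary computation of Bailey et al.\ \cite{MM}. The interest of such moments comes from number theory. The mean square of $\zeta'/\zeta$ near the critical line is tied to the pair correlation of the zeros and to primes in short intervals \cite{GGM}, and the orthogonal and symplectic groups model families of $L$-functions near the central point \cite{KS}.

Alvarez and Snaith work at a distance $a/N$ from the point $1$, where $a\to0$. In the same range, positive real moments over $SO(2N+1)$ were found by Alvarez, Bousseyroux and Snaith \cite{ABS}. Ge \cite{Ge} found the leading term of the real moments over the other two groups when the exponent exceeds a threshold, and explains in \cite[Remark 3]{Ge} why his method stops there. Mason and Snaith \cite{MS} give exact averages of products of at most $N$ logarithmic derivatives, from which the first two moments are extracted in \cite{AS}.

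Let $\Lambda_X(s)=\det(I-sX^*)$, and let $e^{\pm i\theta_1},\dots,e^{\pm i\theta_N}$, with $\theta_j\in[0,\pi]$, be the conjugate pairs of eigenvalues of $X$. We put
\[
P_X(s)=\prod_{j=1}^N(1-2s\cos\theta_j+s^2),\qquad s=1-\frac aN .
\]
Thus $\Lambda_X=P_X$ on $SO(2N)$ and $USp(2N)$, while $\Lambda_X=(1-s)P_X$ on $SO(2N+1)$. Averages over a group $G$ with Haar measure are written $\int_G\cdots\dd X$ or $\E$. The following constants allow us to treat the groups together.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccccc}
G&\nu&\mu&n&\sigma&\kappa&\mathfrak m&c_N&d_N\\ \hline
SO(2N)&-\frac12&-\frac12&2N-1&1&1&-s&\frac{n}{2\sqrt\pi N}&1\\
USp(2N)&\frac12&\frac12&2N+1&-1&3&s&\frac{n(n^2-1)}{48\sqrt\pi N^3}&-1\\
SO(2N+1)&\frac12&-\frac12&2N&-1&3&1&\frac{n(n^2-1)}{48\sqrt\pi N^3}&-1+\frac1N
\end{array}
\]
With $c_\infty=\lim c_N$, the closest earlier result reads as follows.

\begin{theorem}[Ge \cite{Ge}, Theorems 1.2 and 1.3]\label{thmGe}
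Let $G$ be $SO(2N)$ or $USp(2N)$, let $K>\kappa$ be real, and let $a>0$ tend to $0$ as $N\to\infty$. Then
\[
\int_G\left|\frac{\Lambda_X'}{\Lambda_X}(s)\right|^K\dd X\sim 2^Kc_\infty\frac{\Gamma(K-\kappa/2)}{\Gamma(K)}\,\frac{N^K}{a^{K-\kappa}} .
\]
\end{theorem}

We remove the threshold on $K$ and the hypothesis $a\to0$, and we obtain all lower order terms. Theorem \ref{thmA} is the main result and is proved in Section \ref{even}, using the tools of Sections \ref{prems} and \ref{averages}. Theorem \ref{thmB} is an exact formula for integer moments, Theorem \ref{thmC} covers the remaining range of $a$, and Theorem \ref{thmD} restores the fixed eigenvalue of $SO(2N+1)$. These are proved in Sections \ref{exact}, \ref{larger} and \ref{odd}.

To handle absolute and signed moments at once, fix $\chi\in\{1,-1\}$ and write $\pw{x}^K=x^K$ for $x>0$ and $\pw{x}^K=\chi|x|^K$ for $x<0$. Implied constants may depend on $K$ and on the number $a_0$ below.

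\begin{theorem}\label{thmA}
Let $G$ be any of the three groups and let $0<a_0<2$. There is an $N_0=N_0(a_0)$ such that for $N\ge N_0$, $0<a<a_0$, $\Re K>-1$ and $K\notin\frac12+\mathbb Z$,
\begin{equation}\label{main}
\frac1{N^K}\int_G\pw{\frac{P_X'}{P_X}(s)}^K\dd X=A(\sqrt a)+\chi\,a^{\kappa-K}B(a).
\end{equation}
The functions $A$ and $B$ are holomorphic in the discs about $0$ of radii $\sqrt{a_0}$ and $a_0$. They are bounded there uniformly in $N$, and converge locally uniformly as $N\to\infty$. Their series begin
\begin{align*}
A(\sqrt a)&=1+d_NKa+c_N\frac{\Gamma(-\frac\kappa2)\,\Gamma(K+1)}{\Gamma(\frac\kappa2)\,\Gamma(K+1-\frac\kappa2)}\Big(1-\frac{\chi}{\cos\pi K}\Big)(2a)^{\kappa/2}+\Oh\big(a^2+a^{1+\kappa/2}\big),\\
B(a)&=2^Kc_N\frac{\Gamma(K-\frac\kappa2)}{\Gamma(K)}\left[1-\Big(\frac{K(K-1)}{2K-2-\kappa}-\frac{K+\kappa}{2N}\Big)a\right]+\Oh(a^2).
\end{align*}
As functions of $K$, both $A$ and $B$ have at most simple poles at the points of $\frac12+\mathbb Z$. At such a point \eqref{main} holds with $A$ and $B$ replaced by $A_0$ and $B_0-B_{-1}\log a$, where subscripts denote Laurent coefficients in $K$.
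\end{theorem}

For $w\in\mathbb C$ and $\Theta(\omega)=\sum_r\Theta_r\omega^r$ holomorphic in the unit disc, define a Hankel matrix $M=(M_{jk})_{j,k\ge0}$ and its Fredholm determinant by
\begin{equation}\label{defM}
M_{jk}=\oint_{|\omega|=1/2}e^{w(1/\omega-\omega)}\Theta(\omega)\,\omega^{j+k}\frac{\mathrm d\omega}{2\pi i}=\sum_{r\ge0}\Theta_rJ_{j+k+r+1}(2w),\qquad D(w;\Theta)=\det(I+\sigma M).
\end{equation}
Here $J_r$ is the Bessel function. We also write
\[
Z=(1-s^2)\frac{P_X'}{P_X}(s),\qquad \Theta^{N}(\omega)=\Big(\frac{\omega+s}{1+s\omega}\Big)^n,\qquad \Theta^\infty_a(\omega)=\exp\Big(-2a\frac{1-\omega}{1+\omega}\Big).
\]

\begin{theorem}\label{thmB}
For all $N\ge1$, $w\in\mathbb C$ and complex $s$ with $|s|<1$, we have $\E e^{wZ}=e^{w^2/2+\mathfrak mw}D(w;\Theta^N)$. In particular, for $K\in\mathbb N$ and with $\Theta=\Theta^N$ in \eqref{defM},
\[
\int_G\Big(\frac{P_X'}{P_X}(s)\Big)^K\dd X=\frac1{(1-s^2)^K}\,\frac{\mathrm d^K}{\mathrm dw^K}\bigg|_{w=0}e^{w^2/2+\mathfrak mw}\det\big[\delta_{jk}+\sigma M_{jk}\big]_{0\le j,k<K/2}.
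\]
\end{theorem}

\begin{theorem}\label{thmC}
Let $\Re K>-1$.
\begin{enumerate}
\item[(i)] If $N\to\infty$ and $a\to a_*\in(0,\infty)$, then
\[
\E\pw{Z}^K\to\int_{\mathbb R}\pw{x-\sigma}^Kp(x)\dd x,\qquad p(x)=\frac1{2\pi}\int_{\mathbb R}e^{-itx-t^2/2}D(it;\Theta^\infty_{a_*})\dd t,
\]
and both integrals converge absolutely.
\item[(ii)] There is an absolute constant $c>0$ such that, for all large $N$ and uniformly in $1\le a\le N$,
\[
\E\pw{Z}^K=\frac1{\sqrt{2\pi}}\int_{\mathbb R}\pw{x+\mathfrak m}^Ke^{-x^2/2}\dd x+\Oh(e^{-ca}).
\]
\end{enumerate}
On $SO(2N+1)$ the same holds for $(1-s^2)\Lambda_X'/\Lambda_X$, with $x-1$ in place of $x-\sigma$ and $x-s$ in place of $x+\mathfrak m$.
\end{theorem}

\begin{theorem}\label{thmD}
Let $K\in\mathbb C$ and $0<a_0<1$. For $N\ge N_0(a_0)$ and $0<a<a_0$,
\[
\Big(\frac aN\Big)^K\int_{SO(2N+1)}\Big(-\frac{\Lambda_X'}{\Lambda_X}(s)\Big)^K\dd X=1-Ka+\Big(\frac{K(K+1)}2-\frac KN\Big)a^2+\Oh(a^3).
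\]
The left side extends holomorphically to $|a|<a_0$ and is bounded there uniformly in $N$.
\end{theorem}

For $K>0$ the quadratic term in Theorem \ref{thmD} appears in \cite[Theorem 3]{ABS}, in the variable $-N\log s$. It is proved there for $a=o(N^{-m-2})$ with an error $\Oh(N^ma^3)$, where $m\ge\max(3,\lfloor K\rfloor)$ is odd.

\section{Interpretation of the results}\label{interpretation}

Put $\varepsilon=(1-s)/(1+s)$ and $b=a/2$. Differentiating the product for $P_X$ gives
\begin{equation}\label{defT}
Z=4(b-T),\qquad \frac1N\frac{P_X'}{P_X}(s)=\frac{1-T/b}{1-a/(2N)},\qquad\text{where}\quad T=\sum_{j=1}^NT_j,\quad T_j=\frac{\varepsilon^2}{\varepsilon^2+\tan^2(\theta_j/2)} .
\end{equation}
For small $x$, an eigenangle falls below $x/N$ with probability of order $x^\kappa$, and three values of $x$ matter. For a typical matrix $T/b$ is small, which accounts for $A(0)=1$. An eigenangle of size $a/N$ makes $T$ of order one and produces the term $a^{\kappa-K}B(a)$. This is the mechanism described in \cite{AS} and used in \cite{Ge}. Between these, an eigenangle of size $\sqrt a/N$ makes the logarithmic derivative change sign. This is the source of the odd powers of $\sqrt a$, which ordinary integer moments do not detect.

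For real $K$, as $N\to\infty$ and $a\to0$, Theorem \ref{thmA} gives Theorem \ref{thmGe} and completes it:
\[
\int_G\left|\frac{P_X'}{P_X}(s)\right|^K\dd X\sim
\begin{cases}
N^K,&-1<K<\kappa,\\
3N,&K=\kappa=1,\\
\frac43N^3,&K=\kappa=3.
\end{cases}
\]
Logarithms do occur. For $SO(2N)$, $K=\frac12$ and $\chi=1$, the left side of \eqref{main} is $1+c_N\sqrt{2a/\pi}\log(1/a)+\Oh(\sqrt a)$.

When $K\in\mathbb N$ and $\chi=(-1)^K$ we have $\pw x^K=x^K$, and the proof shows that $A$ is even. Then \eqref{main} continues to complex $a$ with $|a|<a_0$ and $|s|<1$, and gives the even orthogonal and symplectic asymptotics of \cite{AS}. The low moments, listed there as separate cases, are those in which $A$ is not dominated by the second term. The factor $c_N/c_\infty$ shows that the relative error $\Oh(a)$ stated there should be read as $\Oh(|a|+1/N)$.

In Theorem \ref{thmC}, convergence in distribution belongs to well-known theory: see \cite{CHNNR} for microscopic limits and \cite{Joh,Sosh} for Gaussian limits. What we add is the formula for the limit, the full range of $K$, and the uniform exponential error in (ii). We do not prove a rate of convergence in (i), and we treat non-integer $K$ only for real $s$.

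\section{Preliminaries}\label{prems}

We use the Weyl integration formula and its determinantal form, for which see \cite{Conrey}. With $\Delta$ the Vandermonde determinant, the eigenangles have density proportional to
\begin{equation}\label{weyl}
\Delta(\cos\theta)^2\prod_j\sin^{2\nu+1}(\theta_j/2)\cos^{2\mu+1}(\theta_j/2).
\end{equation}
They form a determinantal process whose kernel is the rank $N$ projection $S_n(\theta-\theta')+\sigma S_n(\theta+\theta')$, where $S_n(\theta)=\sin(n\theta/2)/(2\pi\sin(\theta/2))$. Hence the points $\xi_j=n\tan(\theta_j/2)$ have correlation functions $\rho_k=\det[S(\xi_i,\xi_j)]_{i,j=1}^k$, with
\begin{equation}\label{kernel}
S(\xi,\xi')=\frac{\sin(\psi(\xi)-\psi(\xi'))}{\pi(\xi-\xi')}+\sigma\,\frac{\sin(\psi(\xi)+\psi(\xi'))}{\pi(\xi+\xi')},\qquad\psi(\xi)=n\arctan\frac\xi n .
\end{equation}
Each $\rho_k$ is even in each variable, is holomorphic for $|\xi_i|<n$, and converges as $N\to\infty$. We need a bound at complex points in which the cost of leaving the real axis does not grow with $k$.

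\begin{lemma}\label{rhobound}
Let $1\le r\le n/6$. If each $\xi_i$ is real or satisfies $|\xi_i|\le r$, then $|\rho_k(\xi_1,\dots,\xi_k)|\le4^ke^{42r^2}$.
\end{lemma}

\begin{proof}
We have $S(\xi,\xi')=\sum_{l=1}^nv_l(\xi)v_l(\xi')$, where
\[
v_l(\xi)=\Big(\frac{2}{\pi n(1+\xi^2/n^2)}\Big)^{1/2}\cos\Big((2l-n-1)\arctan\frac\xi n\Big)
\]
if $\sigma=1$, and the cosine is replaced by a sine if $\sigma=-1$. The vector $v(\xi)\in\mathbb C^n$ has norm at most $1$ for real $\xi$, and at most $e^{2|\xi|}$ for $|\xi|\le n/2$. By Cauchy's estimate on $|\xi|=er$, the terms of degree at least $6r$ in its Taylor series have total norm at most $1$ on $|\xi|\le r$.

Each $v(\xi_i)$ is therefore the sum of a vector of norm at most $1$ and a vector of norm at most $e^{3r}$ lying in one fixed subspace of dimension at most $7r$. Expand $v(\xi_1)\wedge\dots\wedge v(\xi_k)$ into $2^k$ terms accordingly. A non-zero term has at most $7r$ factors of the second kind, so the wedge product has norm at most $2^ke^{21r^2}$. By the Cauchy--Binet formula, $|\rho_k|$ is at most the square of this norm.
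\end{proof}

The next lemma turns the dependence on $s$ into a dilation. It is an eigenvalue form of the classical transformation of Haar measure under a M\"obius map (compare \cite{Hua}). For $0<s<1$ put
\[
h=\frac{n(1-s)}{2\sqrt s},\qquad u_j=\frac{h^2}{\xi_j^2},\qquad Y=\sum_j\xi_j^{-2},\qquad U=\sum_ju_j=h^2Y,\qquad \Pi(h)=\Big(1+\frac{h^2}{n^2}\Big)^{N(N+\mu)} .
\]
We write $x_+^\nu$ for $x^\nu$ if $x>0$ and for $0$ otherwise.

\begin{lemma}\label{dilation}
If $f(T)$ is integrable, then $\E f(T)=\Pi(h)\,\E\big[f(U)\prod_j(1-u_j)_+^\nu\big]$.
\end{lemma}

\begin{proof}
Let $\delta=h^2/n^2=\varepsilon^2/(1-\varepsilon^2)$. Since $n=2N+\nu+\mu$, \eqref{weyl} shows that the variables $y_j=\cot^2(\theta_j/2)$ have density $C\Delta(y)^2\prod y_j^\mu(1+y_j)^{-n}$. Now
\[
y_j=\frac{(1+\delta)T_j}{\delta(1-T_j)},\qquad 1+y_j=\frac{1+T_j/\delta}{1-T_j}.
\]
So the density of $(T_1,\dots,T_N)$ on $(0,1)^N$ is
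\begin{equation}\label{Tdensity}
\Pi(h)\prod_j(1-T_j)^\nu\times C\delta^{-N(N+\mu)}\Delta(T_1,\dots,T_N)^2\prod_jT_j^\mu(1+T_j/\delta)^{-n}.
\end{equation}
The expression after the multiplication sign is the density of the variables $u_j=\delta y_j$.
\end{proof}

Finally, we quote an identity of Basor and Ehrhardt \cite[Proposition 4.1]{BE}. Its translation into group averages is in \cite[Lemma 1.1 and Proposition 1.2]{CJ}.

\begin{prop}[Basor and Ehrhardt]\label{propBE}
Let $f(z)=\sum_{k\ge1}f_kz^k$ be holomorphic near the closed unit disc, and let $C_k$ be the Fourier coefficients of $\exp(f(1/z)-f(z))$. Then
\[
\E\prod_{j=1}^N\exp\big(f(e^{i\theta_j})+f(e^{-i\theta_j})\big)=\exp\Big(\ell+\frac12\sum_kkf_k^2\Big)\det\big[\delta_{jk}+\sigma C_{n+1+j+k}\big]_{j,k\ge0},
\]
where $\ell$ is $\sum f_{2k}$ for $SO(2N)$, $-\sum f_{2k}$ for $USp(2N)$, and $-\sum f_{2k-1}$ for $SO(2N+1)$.
\end{prop}

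\section{Definition and properties of the averages $F$, $H$ and $I$}\label{averages}

Theorems \ref{thmA} and \ref{thmD} will be assembled from three averages. In this section $h$ is an independent variable.

\begin{defi}
Fix $0<x_0\le q<1$. For $h>0$ and $K\in\mathbb C$ let
\begin{align*}
F(x,h)&=\E\Big[\mathbf 1_{U\le1}\prod_j(1-xu_j)^\nu\Big],&&|x|<q,\\
H_K(x,h)&=\E\Big[\mathbf 1_{U>1}(U-x)^K\prod_j(1-x_0u_j)_+^\nu\Big],&&|x|<q,\\
I_K(x,h)&=\E\Big[(U+x)^K\prod_j(1-u_j)_+^\nu\Big],&&|x-\tfrac12|<\tfrac q2 .
\end{align*}
\end{defi}

Despite the cutoffs, these are regular at $h=0$.

\begin{prop}\label{holo}
Let $R\ge1$. For $N\ge N_0(q,R)$, the functions $F$, $H_K$ and $I_K$ extend from $0<h<R$ to functions holomorphic in $(x,K,h)$ for $|h|<R$. For $K$ in a compact set they are bounded uniformly in $x$, $h$ and $N$, and they converge locally uniformly as $N\to\infty$.
\end{prop}

\begin{proof}
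Each average is $\E\Phi(u_1,\dots,u_N)$, where $\Phi$ is defined on lists of any length and is unchanged when an entry $0$ is appended. By inclusion--exclusion,
\begin{equation}\label{incl}
\E\Phi=\Phi(\emptyset)+\sum_{k=1}^N\frac1{k!}\int_{(0,\infty)^k}\sum_{\mathcal S\subseteq\{1,\dots,k\}}(-1)^{k-|\mathcal S|}\Phi\big((h^2/\xi_i^2)_{i\in\mathcal S}\big)\rho_k(\xi)\dd\xi .
\end{equation}
We shall continue the $k$th integral to $0<|h|<R$ and bound it by $(C|h|\sqrt k)^k$. Constants $C$ depend only on $q$, $x_0$, $R$ and a bound for $|K|$.

Put $c=(1-q)/10$, $\gamma=c/k$ and $L=\gamma^{-1/2}$, and take $N$ so large that $R\sqrt{N/c}\le n/6$. Lemma \ref{rhobound} with $r=RL$ gives
\begin{equation}\label{rhoC}
|\rho_k|\le C^k\quad\text{if each argument is real or of modulus at most }RL .
\end{equation}
Split each range of integration at $hL$, which gives $2^k$ pieces. By symmetry it suffices to treat the piece in which the first $m$ variables are $h\eta_i$, with $0<\eta_i<L$, and the other $l=k-m$ variables $\xi_i'$ exceed $hL$. For $\mathcal S\subseteq\{1,\dots,m\}$ and $0\le v_i<2\gamma$ define
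\[
\Psi(v,\xi',h)=h^m\int_{(0,L)^m}\Phi\big((\eta_i^{-2})_{i\in\mathcal S},v_1,\dots,v_l\big)\rho_k(h\eta,\xi')\dd\eta .
\]

\emph{Step 1: the variables below $hL$.} We claim that $\Psi$ extends holomorphically to $|v_i|<2\gamma$ and $|h|<R$, with
\begin{equation}\label{Psibound}
|\Psi|\le C^k(|h|L)^m
\end{equation}
whenever each $\xi'_i$ is real or of modulus at most $RL$. The extension will also be holomorphic in $x$ and $K$, even in each $\xi_i'$, and holomorphic in $\xi'_i$ for $|\xi_i'|<RL$.

Let $z=\sum v_i$, so that $|z|<2c$, and let $U_{\mathcal S}=\sum_{i\in\mathcal S}\eta_i^{-2}$. First replace $U_{\mathcal S}+z$ by $U_{\mathcal S}$ in the indicator function, and nowhere else. The resulting integrand is holomorphic in the parameters. On its support, the base of the $K$th power is $\Oh(k)$ and has real part bounded below by a positive constant. The factors in the product are bounded, except possibly those of the form $(1-y\eta_i^{-2})_+^\nu$ with $y\in\{x_0,1\}$, whose integral over $(0,L)$ is at most $L$. With \eqref{rhoC}, this proves the claim for the modified integral. It settles the case of $I_K$, which has no indicator.

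For $F$ and $H_K$ there remains, up to sign, the integral without indicator over the shell $1-z<U_{\mathcal S}\le1$. The shell is empty if $\mathcal S$ is empty. Otherwise let $j=|\mathcal S|$ and parametrise it by
\[
\eta_i^{-2}=\gamma+\lambda w_i\quad(i\in\mathcal S),\qquad \lambda=1-j\gamma-\tau z,\qquad 0<\tau<1,\qquad w_i>0,\quad\sum_{i\in\mathcal S}w_i=1 .
\]
The volume element is $z\lambda^{j-1}\prod_{i\in\mathcal S}\frac12(\gamma+\lambda w_i)^{-3/2}\dd\tau\dd w$, where $\mathrm dw$ involves $j-1$ of the $w_i$. The domain is now fixed, and we may take $z$ complex. Since $|\lambda-1|\le3c$, we have
\[
\Re(\gamma+\lambda w_i)\ge\gamma+\tfrac12w_i,\qquad q|\gamma+\lambda w_i|\le q(1+4c)<1,\qquad |U_{\mathcal S}+z-1|\le2c .
\]
Thus $|\eta_i|\le L$, so \eqref{rhoC} applies, and every factor of $\Phi$ is holomorphic and bounded. In the volume element, bound one factor of the product by $L^3\le C^k$ and use $\int_0^1(\gamma+w/2)^{-3/2}\dd w\le4L$ for the others. This proves the claim.

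\emph{Step 2: the variables above $hL$.} Form the alternating sum $\Psi^*$ of the $2^l$ functions obtained from $\Psi$ by setting some of the $v_i$ to zero. Our piece of \eqref{incl} is a signed sum, over $\mathcal S$, of the integrals of $\Psi^*$ over $\xi'\in(hL,\infty)^l$ with $v_i=(h/\xi_i')^2$. As $\Psi^*$ vanishes when any $v_i$ does, \eqref{Psibound} and the Schwarz lemma give
\[
|\Psi^*|\le C^k(|h|L)^m\prod_{i=1}^l\frac{|h|^2L^2}{|\xi_i'|^2}.
\]
For complex $h$ with $0<|h|<R$, let each $\xi_i'$ run from $hL$ to $|h|L$ along a circle centred at $0$, and then along the real axis. In the annulus $|h|L/\sqrt2<|\xi_i'|<RL$ the integrand is holomorphic and even in $\xi'_i$. Its integral round the whole circle therefore vanishes, and the choice of arc is immaterial. For $h$ near a given $h_0$, the path can be deformed to the segment from $hL$ to $h_0L$ followed by the path for $h_0$. So we obtain a single-valued holomorphic function of $h$. Using the shorter arc, each $\xi_i'$ contributes at most $(\pi+1)|h|L$. This gives the bound $(C|h|\sqrt k)^k$.

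The singularity at $h=0$ is therefore removable, and \eqref{incl} is dominated by the convergent series $\sum_k(CR\sqrt k)^k/k!$. The paths and bounds do not involve $N$, so convergence as $N\to\infty$ follows from that of $\rho_k$, by dominated convergence and Vitali's theorem.
\end{proof}

\section{The even orthogonal and symplectic cases}\label{even}

We now prove Theorem \ref{thmA}. The argument applies equally to $P_X$ on $SO(2N+1)$. It uses three consequences of Theorem \ref{thmB}, whose proof is independent of this section. For $p\in\mathbb N$ the moment $\E T^p$ is a polynomial in $s$; it converges as $N\to\infty$ with $h$ fixed; and by \eqref{K12} below,
\begin{equation}\label{ET}
4\,\E T=n(1-s)+\sigma(1-s^n).
\end{equation}

\subsection{The distribution of $T$}

Choose $x_0$ and $q$ with $a_0/2<x_0<q<1$ and $a_0/2<qx_0$, and apply Proposition \ref{holo} with $R=20$. We have $h=\frac n{2N}a(1-a/N)^{-1/2}$. So for large $N$ and complex $|a|<a_0$, the function $h^2/b$ is holomorphic and $|h^2/b|\le16$; in particular $|h|<4\sqrt{x_0}$. We work in this disc of values of $h$ and put $x_1=h^2/100$. For real $a$ we then have $x_1<b<x_0$. Note that $\Pi(h)$ is even, is bounded uniformly in $N$, and tends to $e^{h^2/4}$.

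Write $F(x,h)=\sum_{j,m\ge0}F_{jm}x^jh^m$, so that $|F_{jm}|\le Cq^{-j}20^{-m}$. In sums over $j$ and $m$ we always put
\[
z=j-\tfrac m2,\qquad g_{jm}=zF_{jm}.
\]
By Lemma \ref{dilation}, $\mathbb P(T\le x)=\Pi(h)F(x,h/\sqrt x)$ for $0<x<q$. On $[x_1,x_0]$ we have $h/\sqrt x\le10$, so the series may be differentiated termwise. Using Lemma \ref{dilation} again outside this interval gives
\begin{multline}\label{split}
\frac{\E f(T)}{\Pi(h)}=\E\Big[f(h^2Y)\mathbf 1_{Y\le1/100}\prod_j(1-u_j)^\nu\Big]+\sum_{j,m}g_{jm}h^m\int_{x_1}^{x_0}f(x)x^{z-1}\dd x\\
+\E\Big[f(U)\mathbf 1_{U>x_0}\prod_j(1-u_j)_+^\nu\Big].
\end{multline}
In the first term $\sum|u_j|\le0.16$, even for complex $h$, so the product is holomorphic and uniformly bounded.

\begin{lemma}\label{nolog}
We have $g_{jm}=0$ unless $z\in\mathcal Z:=(\frac12+\mathbb Z)\cup\{1,2,\dots\}$.
\end{lemma}

\begin{proof}
The case $z=0$ is trivial. Take $f(x)=x^p$ in \eqref{split}, with $p$ a positive integer. The last term is $x_0^pH_p(0,h/\sqrt{x_0})$. Since $h^mx_1^z=10^mx_1^j$, everything on the right is holomorphic at $h=0$ except
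\[
\log(x_0/x_1)\sum_{z=-p}g_{jm}h^m .
\]
The left side is holomorphic at $h=0$, so this power series vanishes identically.
\end{proof}

For $\Re w\ge0$ and $w\notin\frac12+\mathbb Z$, taking $f(x)=x^w$ now gives
\begin{equation}\label{mellin}
\E T^w=h^{2w}\alpha_w(h)+\beta_w(h),
\end{equation}
where
\begin{align*}
\alpha_w(h)&=\Pi(h)\bigg(\E\Big[Y^w\mathbf 1_{Y\le1/100}\prod_j(1-u_j)^\nu\Big]-\sum_{j,m}\frac{g_{jm}10^{m-2w}x_1^j}{z+w}\bigg),\\
\beta_w(h)&=\Pi(h)\bigg(x_0^wH_w(0,h/\sqrt{x_0})+\sum_{j,m}\frac{g_{jm}h^mx_0^{z+w}}{z+w}\bigg).
\end{align*}
Both are holomorphic in $h$, and $\alpha_w$ is even. The second formula defines $\beta_w$ as a meromorphic function of $w\in\mathbb C$, with at most simple poles, all lying in $-\mathcal Z$.

\begin{lemma}\label{coeffs}
Let $\varrho=c_N(2N/n)^\kappa$. As a power series in $h$,
\begin{equation}\label{betaw}
\beta_w(h)=\varrho\,\frac{\Gamma(w-\kappa/2)}{\Gamma(w)}h^\kappa+\Oh(h^{\kappa+2}).
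\end{equation}
Moreover $g_{jm}=0$ for $m<\kappa$, $g_{0\kappa}=\varrho/\Gamma(\kappa/2)$, $\alpha_0(0)=1$ and $\alpha_1(0)=-\frac12(\sigma+1/n)$.
\end{lemma}

\begin{proof}
We are only identifying coefficients, so implied constants here may depend on $N$. Let $w\ge5$ be real and not in $\frac12+\mathbb Z$. Comparison with the largest $T_j$ gives
\[
0\le T^w-\sum_jT_j^w\ll\sum_{i\ne j}T_i^{w-1}T_j .
\]
We have $T_j\ll\min(1,h^2/\theta_j^2)$, and by \eqref{weyl} the density of $(\theta_1,\theta_2)$ is $\Oh((\theta_1\theta_2)^{\kappa-1}(\theta_1^4+\theta_2^4))$. The right side therefore has mean $\Oh(h^{\kappa+2})$. From \eqref{kernel},
\[
\rho_1(\xi)=\frac{2\varrho}{\Gamma(\kappa/2)}\xi^{\kappa-1}+\Oh(\xi^{\kappa+1}),
\]
the leading constant being $2/\pi$ if $\kappa=1$ and $2(1-n^{-2})/(3\pi)$ if $\kappa=3$. Since $T_j=(1+\xi_j^2/(n\varepsilon)^2)^{-1}$ and $n\varepsilon=h+\Oh(h^3)$, a beta integral shows that $\E\sum T_j^w$ equals the right side of \eqref{betaw}. By \eqref{mellin} this proves \eqref{betaw} for these $w$, and hence for all $w$ by continuation of each Taylor coefficient.

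The coefficient of $h^m$ in $\beta_w/\Pi$ has residue $g_{jm}$ at $w=-z$, which gives the statements about $g_{jm}$. Taking $w=0$ in \eqref{mellin} gives $\alpha_0(0)=1$. Finally $\beta_1$ has no $h^2$ term, so $\alpha_1(0)$ is the coefficient of $h^2$ in $\E T$. This is read off from \eqref{ET}, using $\log s=-2h/n+\Oh(h^3)$.
\end{proof}

\subsection{The expansion of the moment}

Let $\Re K>-1$, and suppose first that $2K\notin\mathbb Z$. For $z\in\mathcal Z$,
\begin{equation}\label{betaint}
\int_{x_1}^{x_0}\pw{1-\frac xb}^Kx^{z-1}\dd x=b^z\mathcal B_K(z)-\sum_{p\ge0}\binom Kp\frac{(-b)^{-p}x_1^{z+p}}{z+p}+\chi b^{-K}\sum_{p\ge0}\binom Kp\frac{(-b)^px_0^{z+K-p}}{z+K-p},
\end{equation}
where
\[
\mathcal B_K(z)=\Gamma(K+1)\Big(\frac{\Gamma(z)}{\Gamma(z+K+1)}+\chi\frac{\Gamma(-z-K)}{\Gamma(1-z)}\Big)=\frac{\Gamma(z)\Gamma(K+1)}{\Gamma(z+K+1)}\Big(1-\frac{\chi\sin\pi z}{\sin\pi(z+K)}\Big).
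\]
To see this, write $\int_{x_1}^b=\int_0^b-\int_0^{x_1}$ for $\Re z>0$, and $\int_b^{x_0}=\int_b^\infty-\int_{x_0}^\infty$ for $\Re(z+K)<0$. Expand the subtracted integrals binomially, and continue each of the two identities in $z$.

Now take $f(x)=\pw{1-x/b}^K$ in \eqref{split}, insert \eqref{betaint}, and expand the two outer terms binomially. We obtain
\begin{multline}\label{three}
\E\pw{1-\frac Tb}^K=\sum_{p\ge0}\binom Kp\Big(-\frac{h^2}b\Big)^p\alpha_p(h)+\Pi(h)\sum_{j,m}g_{jm}\mathcal B_K(z)\,b^j\Big(\frac h{\sqrt b}\Big)^m\\
+\chi b^{-K}\sum_{p\ge0}\binom Kp(-b)^p\beta_{K-p}(h),
\end{multline}
where only $z\in\mathcal Z$ is included in the double sum.

All three series converge geometrically, uniformly in $N$ and in complex $|a|<a_0$. For the first, $\alpha_p\ll100^{-p}$. For the second, $\mathcal B_K$ is bounded on $\mathcal Z$, $|b|<x_0$ and $|h/\sqrt b|\le4$. For the third, $(-1)^p\binom KpH_{K-p}(0,\cdot)$ is the $p$th Taylor coefficient of $H_K$ in $x$, and so is $\Oh(q^{-p})$. Hence $\binom Kp\beta_{K-p}\ll(qx_0)^{-p}$, while $|b|<a_0/2<qx_0$.

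In accordance with \eqref{defT}, multiply \eqref{three} by $(1-a/(2N))^{-K}$. Call the sum of the first two terms $A(\sqrt a)$, and the third $\chi a^{\kappa-K}B(a)$. By \eqref{betaw}, $B$ is holomorphic at $0$. As $N\to\infty$, the $g_{jm}$ and $\beta_w$ converge by Proposition \ref{holo}, and the $\alpha_p$ converge by \eqref{mellin} and Vitali's theorem. So $A$ and $B$ converge.

The bounds are locally uniform in $K$, and $A$ and $B$ have at most simple poles where $2K\in\mathbb Z$. There are none at integers $K\ge0$. Indeed, the last factor of $\mathcal B_K(z)$ is $1$ for integer $z$ and $1-\chi/\cos\pi K$ for $z\in\frac12+\mathbb Z$. Also a pole of $\beta_{K-p}$ at such a $K$ requires $p>K$, and is cancelled by the zero of $\binom Kp$. The left side of \eqref{three} is holomorphic in $\Re K>-1$, because $T$ is bounded and has a bounded density near $b$. Comparing constant Laurent coefficients therefore proves \eqref{main} at the integers, and its logarithmic form on $\frac12+\mathbb Z$. Bounds and convergence carry over by Cauchy's formula in $K$. If $K\in\mathbb N$ and $\chi=(-1)^K$, the terms with $m$ odd vanish, so $A$ is even.

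It remains to read off the first coefficients from Lemmas \ref{nolog} and \ref{coeffs}. The first series in \eqref{three} is $1+K(\sigma+1/n)(n/2N)^2a+\Oh(a^2)$. Together with the factor $(1-a/(2N))^{-K}$ it gives $1+d_NKa+\Oh(a^2)$, since $d_N=(\sigma n^2+n+2N)/(4N^2)$ for each group. In the second series, the term $(j,m)=(0,\kappa)$ gives the stated multiple of $(2a)^{\kappa/2}$, the term $(0,\kappa+1)$ is absent, and all other contributions are $\Oh(a^{1+\kappa/2})$. The terms $p=0,1$ of the third series give the formula for $B$. This proves Theorem \ref{thmA}. \qed

\subsection{The ranges of $K$ and $a$}

By \eqref{Tdensity}, $T$ has a positive continuous density on $(0,1)$. So for $0<a<2$ the absolute moments of order $K\le-1$ are infinite. The next result shows that Theorem \ref{thmA} fails for every $a_0>2$.

\begin{prop}
Let $N\ge3$ and $\Re K>-1$, and suppose that $\pw x^K$ is not a polynomial in $x$. Then $\E\pw{b-T}^K$ is not a $C^\infty$ function of $a$ in any neighbourhood of $a=2$.
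\end{prop}

\begin{proof}
For smooth $f$, the integral $\int_0^1u^\mu(1-u)^\nu f(u)e^{-itu}\dd u$ has a complete asymptotic expansion, found by expanding at both endpoints and integrating termwise \cite[Section 2.8]{Erd}. Multiplying out $\Delta^2$ in \eqref{Tdensity} writes $\E e^{-itT}$ as a finite sum of products of such integrals. It therefore has the expansion obtained in the same way at the vertices of the cube:
\[
\E e^{-itT}\sim\sum_{k=0}^Ne^{-ikt}\sum_{r\ge0}c^\pm_{kr}(b)|t|^{-e_k-r}\quad(t\to\pm\infty),\qquad e_k=k(k+\nu)+(N-k)(N-k+\mu).
\]
The coefficients are smooth near $b=1$, and the expansion may be differentiated in $b$. The $N$ vertices with exactly one coordinate equal to $1$ contribute equally to $c_{10}^\pm$. Each gives a non-zero multiple of $\int_{(0,\infty)^{N-1}}\Delta(y)^2\prod y_j^\mu e^{-y_j}\dd y$, so $c^\pm_{10}\ne0$.

Multiply $\pw x^K$ by a smooth compactly supported function equal to $1$ near $0$. This changes the moment by a smooth function of $b$. The Fourier transform of the product is
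\[
\Gamma(K+1)\big(e^{\mp i\pi(K+1)/2}+\chi e^{\pm i\pi(K+1)/2}\big)|t|^{-K-1}
\]
up to a rapidly decreasing error, and the constant is non-zero by hypothesis.

Let $d=K+1+e_1$. Let $\phi_r^\pm$ have a smooth Fourier transform which equals $|t|^{-d-r}$ for $\pm t\ge1$ and $0$ for $\pm t\le\frac12$. On Fourier inversion, the terms with $k\ne1$ are smooth near $b=1$. Up to a remainder with as many derivatives as we wish, the moment is thus a finite sum $\sum_{\pm,r}\tilde c_r^\pm(b)\phi_r^\pm(b-1)$, with smooth coefficients and $\tilde c_0^\pm(1)\ne0$. The functions $\phi_r^\pm$ with $r\ge1$, and $y\phi_0^\pm(y)$, lie in the $L^2$ Sobolev space of order $\Re d-\frac12$. The function $\tilde c_0^+(1)\phi_0^++\tilde c_0^-(1)\phi_0^-$ does not, although it agrees with a Schwartz function outside any neighbourhood of $0$. Hence the moment is not smooth near $b=1$.
\end{proof}

\section{Exact formula for integer $K$}\label{exact}

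Both sides of the first identity in Theorem \ref{thmB} are holomorphic in $s$, so we may assume $0\le s<1$. Apply Proposition \ref{propBE} with $f(z)=-w(1-s^2)z/(1-sz)$. The left side is $\E e^{wZ}$, and we find $\ell=\mathfrak mw$ and $\sum kf_k^2=w^2$.

Let $\zeta=(\omega+s)/(1+s\omega)$. Then $f(\zeta)-f(1/\zeta)=w(1/\omega-\omega)$, and so
\[
C_{n+1+j+k}=\oint e^{w(1/\omega-\omega)}\zeta^{n+j+k}\frac{\mathrm d\zeta}{2\pi i},
\]
where the contour may be taken to be the image of $|\omega|=\frac12$. Summing geometric series, the trace of the $r$th power of this Hankel matrix is
\[
\oint\cdots\oint\prod_{l=1}^r\frac{e^{w(1/\omega_l-\omega_l)}\zeta_l^n}{1-\zeta_l\zeta_{l+1}}\frac{\mathrm d\zeta_l}{2\pi i},\qquad\zeta_{r+1}=\zeta_1 .
\]
Since
\[
1-\zeta\zeta'=\frac{(1-s^2)(1-\omega\omega')}{(1+s\omega)(1+s\omega')},\qquad \mathrm d\zeta=\frac{(1-s^2)\dd\omega}{(1+s\omega)^2},
\]
this trace equals $\operatorname{Tr}M^r$ with $\Theta=\Theta^N$. Both matrices are integrals of rank one operators over compact contours, hence trace class, and so their Fredholm determinants agree. This proves the first identity.

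As $M_{jk}=\Oh(w^{j+k+1})$, a principal minor of $M$ which uses the index $j$ is $\Oh(w^{2j+1})$. Only the indices $j<K/2$ can therefore affect the $K$th derivative at $w=0$. This completes the proof of Theorem \ref{thmB}. \qed

\subsection{The first two moments}

Here $M_{00}=s^nw+\frac12ns^{n-1}(1-s^2)w^2+\Oh(w^3)$, so
\begin{equation}\label{K12}
\E Z=\mathfrak m+\sigma s^n,\qquad \E Z^2=1+\mathfrak m^2+2\sigma\mathfrak ms^n+\sigma ns^{n-1}(1-s^2).
\end{equation}
For fixed $a$ it follows that $N^{-2}\E(P_X'/P_X)^2$ tends to
\[
\frac{1-e^{-2a}+2\sigma ae^{-2a}}{2a^2}=
\begin{cases}2/a-3+\Oh(a),&\sigma=1,\\ 1-\frac43a+\Oh(a^2),&\sigma=-1,\end{cases}
\]
in agreement with Theorem \ref{thmA}. The symplectic coefficient $-\frac43$ is the sum of $-2$ from $A$ and $\frac23$ from $B$. It corrects the value $-2$ in Section VII of the arXiv version of \cite{AS}. The concentration statement deduced there remains true.

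\begin{rem}
The same substitution gives the even moments over $U(N)$ for fixed $a$, a problem described as open in \cite[Section 1]{Ge}. For $f,g$ as in Proposition \ref{propBE}, the Borodin--Okounkov formula \cite{BO} evaluates the $N\times N$ Toeplitz determinant of $e^{f(z)+g(1/z)}$ as $\exp(\sum kf_kg_k)\det(I-\mathcal H\mathcal H')$. Here $\mathcal H_{jk}$ is the Fourier coefficient of index $N+1+j+k$ of $e^{g(1/z)-f(z)}$, and $\mathcal H'$ has $f$ and $g$ interchanged. For $Z=(1-s^2)\Lambda_X'/\Lambda_X(s)$ and $0\le s<1$, the argument above yields
\[
\int_{U(N)}e^{wZ+w'\overline Z}\dd X=e^{ww'}\det\big(I-M(w,w')M(w',w)\big),
\]
where $M(w,w')$ is the integral in \eqref{defM} with exponential $e^{w/\omega-w'\omega}$ and $\Theta=\zeta^N$. As $N\to\infty$ we have $\zeta^N\to\Theta^\infty_{a/2}$, and applying $\partial_w^K\partial_{w'}^K$ at the origin gives $\lim\E|Z|^{2K}$ for every $K\in\mathbb N$. For example, $\E|Z|^4\to2-(2+4a^2)e^{-2a}$.
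\end{rem}

\section{Fixed and growing values of $a$}\label{larger}

Negative moments require control of the density of $Z$, so we estimate $\varphi(t)=\E e^{it(Z-\mathfrak m)}$ for all real $t$. The division into small, intermediate and large frequencies, with Proposition \ref{propBE} used for the first, follows \cite{Joh,CJ}.

\begin{lemma}\label{decay}
Fix $a_1>0$. There is a $c>0$ such that, for large $N$, $a_1\le a\le N$ and $\tau\ge a/20$,
\[
\int_{|t|\ge\tau}|\varphi(t)|\dd t\ll\exp\big(-c(\tau a^2)^{1/3}\big)+e^{-cN}.
\]
\end{lemma}

\begin{proof}
Let $t\ge a/20$ and $\lambda=n\varepsilon$, so that $a/2\le\lambda\le\min(3a,n)$. Put $g(\xi)=4t\lambda^2/(\lambda^2+\xi^2)$. By \eqref{defT}, $|\varphi(t)|=|\det Q|$, where $Q$ is the compression of multiplication by $e^{ig}$ to the range of the projection $S$. Applying $x\le e^{x-1}$ to the eigenvalues of $Q^*Q$ gives
\[
|\varphi(t)|^2\le\exp(\operatorname{Tr}Q^*Q-N)=\exp\Big(-\iint\big(1-\cos(g(\xi)-g(\xi'))\big)S(\xi,\xi')^2\dd\xi\dd\xi'\Big).
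\]
Let $L=\min(n,(t\lambda^2)^{1/3})$, so that $L\ge\lambda/4$, and suppose $L\ge20$. Keep only the region $L\le\xi\le2L$, $\xi\le\xi'\le\xi+1$. There $\frac1{10}\le\psi'\le1$, so \eqref{kernel} gives $\pi S\ge\frac1{10}\sin1-\frac1{40}>\frac1{20}$. Also $|g'|\asymp t\lambda^2/L^3\ge1$ on $[L,3L]$. The substitution $v=g(\xi)-g(\xi')$ then shows that the integral over $\xi'$ is bounded below by a positive constant. Hence
\begin{equation}\label{mid}
|\varphi(t)|\ll\exp\big(-c\min(n,(ta^2)^{1/3})\big),
\end{equation}
and this is trivially true if $L<20$.

For very large $t$, write $Q_{jk}=\int_0^\pi e^{ig}e_je_k\dd\theta$ in the orthonormal basis of sines or cosines, which have frequency at most $N$. Substitute $\tan(\theta/2)=\varepsilon\tan(\vartheta/2)$, so that $g=2t(1+\cos\vartheta)$. The Jacobian is monotone and at most $1/\varepsilon\ll n$. The amplitude therefore has supremum and total variation $\Oh(n^2)$. Since $\int_0^ye^{2it\cos\vartheta}\dd\vartheta\ll t^{-1/2}$ uniformly for $0\le y\le\pi$, integration by parts gives $Q_{jk}\ll n^2t^{-1/2}$. Thus $|\varphi(t)|\le(Cn^3t^{-1/2})^N\le t^{-N/4}$ for $t\ge n^{13}$ and large $N$. Use this above $n^{13}$ and \eqref{mid} below it.
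\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
On $|\omega|=\frac12$ the vector $(\omega^j)_{j\ge0}$ has squared norm $\frac43$. So \eqref{defM} gives the trace norm bound
\begin{equation}\label{trace}
\|M\|_1\le e^{5|w|/2}\max_{|\omega|=1/2}|\Theta(\omega)| .
\end{equation}
On the same circle $|\zeta|\le(1+2s)/(2+s)\le1-(1-s)/3$, whence $|\Theta^N|\le e^{-a/3}$. Recall that $|D-1|\le e^{\|M\|_1}-1$. Taking $w=\pm1$ in Theorem \ref{thmB} shows that
\begin{equation}\label{tails}
\E e^{|Z-\mathfrak m|}\ll1\quad\text{uniformly in $N$ and $a$.}
\end{equation}

In case (i), $\Theta^N\to\Theta^\infty_{a_*}$ uniformly on the circle. Since $M$ is linear in $\Theta$, \eqref{trace} shows that $\varphi(t)\to e^{-t^2/2}D(it;\Theta^\infty_{a_*})$ locally uniformly. By Lemma \ref{decay} the convergence holds in $L^1(\mathbb R)$. So the density of $Z-\mathfrak m$ converges uniformly to $p$. As $\mathfrak m\to-\sigma$ and $|x|^{\Re K}$ is locally integrable, \eqref{tails} gives (i).

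In case (ii), $\|M\|_1\le e^{a/8-a/3}\le e^{-a/5}$ for $w=it$ with $|t|\le a/20$. There $\varphi(t)=e^{-t^2/2}(1+\Oh(e^{-a/5}))$. By Lemma \ref{decay} with $\tau=a/20$, the density of $Z-\mathfrak m$ differs from the standard normal density by $\Oh(e^{-ca})$ everywhere. Use this for $|x|\le a$ and \eqref{tails} for $|x|>a$ to obtain (ii), with a smaller $c$. For bounded $a$, (ii) asserts only that the moment is bounded, which follows from the same two estimates.

Finally, on $SO(2N+1)$ we have $(1-s^2)\Lambda_X'/\Lambda_X=(Z-\mathfrak m)-s$, so only the shift changes.
\end{proof}

\section{The odd orthogonal case}\label{odd}

We end with the proof of Theorem \ref{thmD}. Let $V=(1-s)P_X'/P_X(s)$. By \eqref{defT},
\[
-\frac aN\frac{\Lambda_X'}{\Lambda_X}(s)=1-V=\frac{4(T+x)}{1+s},\qquad x=\frac12-\frac a2-\frac a{4N}.
\]
Choose $a_0<q<1$. For large $N$ and $|a|<a_0$ we have $|x-\frac12|<q/2$. For real $a$ the logarithmic derivative is therefore always negative, and Lemma \ref{dilation} gives
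\[
\E(1-V)^K=\Big(\frac4{1+s}\Big)^K\Pi(h)\,I_K(x,h).
\]
By Proposition \ref{holo}, the right side is holomorphic in $|a|<a_0$ and bounded uniformly in $N$.

It remains to find its first three Taylor coefficients, and for this we may fix $N$. For small $a>0$ we have $-4N\le V\le\frac12$, so
\[
(1-V)^K=1-KV+\binom K2V^2+\Oh_N(|V|^3).
\]
Theorem \ref{thmA} with $K=1,2,3$ gives
\[
\E V=a-\Big(1-\frac1N\Big)a^2+\Oh(a^3),\qquad\E V^2=a^2+\Oh(a^3),\qquad\E|V|^3=\Oh(a^3).
\]
These yield the stated coefficients, and Cauchy's estimate makes the remainder uniform in $N$. \qed

The moments of $P_X'/P_X=\Lambda_X'/\Lambda_X+1/(1-s)$ over $SO(2N+1)$ are the pole-subtracted moments for which an upper bound is given at the end of \cite{AS}. Theorem \ref{thmA} determines them, and shows that at leading order they agree with the symplectic moments.

\end{document}
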